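\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\cT}{{\mathcal T}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cML}{{\mathcal M\mathcal L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}^2}
\newcommand{\Sigmat}{\tilde{\Sigma}}
\newcommand{\Gt}{\tilde{G}}
\newcommand{\Pt}{\tilde{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}

\title{The Earthquake Theorem for cone angles up to $2\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

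\begin{document}

\begin{abstract}
Bonsante and Schlenker proved the Earthquake Theorem for closed hyperbolic surfaces with fixed cone angles less than $\pi$. We extend it to all angles up to $2\pi$. The faults have to be allowed to end at the cone points, and the target is recorded by its holonomy and its angles. The two metrics need not have the same angles: a cone metric with arbitrary angles $\theta_i$ is taken to any cone metric with angles $\theta'_i\leq\min(\theta_i,2\pi)$ by a unique right earthquake. Uniqueness holds with no condition on the angles, while for existence the bound $2\pi$ is optimal in every positive genus.
\end{abstract}
\maketitle

\section{Introduction and results}

\subsection*{The Earthquake Theorem.}

A right earthquake deforms a hyperbolic surface by shearing it along the leaves of a measured geodesic lamination. Thurston's Earthquake Theorem \cite{thurston} says that two points of the Teichm\"uller space of a closed surface are joined by exactly one right earthquake. Other proofs are due to Kerckhoff \cite{kerckhoff} and, through anti-de Sitter (AdS) geometry, to Mess \cite{mess}.

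\subsection*{Surfaces with cone singularities.}

Let $\Sigma$ be a closed oriented surface of genus $g$ with marked points $x_1,\dots,x_n$, $n\geq 1$. We write $\Sigma_0$ for the complement of the marked points, $\Gamma=\pi_1(\Sigma_0)$ and $G=PSL(2,\R)$. For $\theta\in(0,\infty)^n$, let $\cT_\theta$ be the space of hyperbolic metrics with cone angle $\theta_i$ at $x_i$, up to isotopies fixing the $x_i$. It is non-empty exactly when $\sum\theta_i<2\pi(2g-2+n)$, and each conformal class then contains a unique such metric \cite{mcowen,troyanov}.

Bonsante and Schlenker \cite{BS} proved that, if all the $\theta_i$ are less than $\pi$, two elements of $\cT_\theta$ are related by a unique right earthquake along a compactly supported lamination of $\Sigma_0$. There are related theorems for surfaces with geodesic boundary \cite{BKS}, and for landslides with angles less than $\pi$ \cite{CS}. Some of the difficulties caused by larger angles are discussed in \cite{BB}.

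The statement of \cite{BS} does not survive unchanged beyond $\pi$. On a sphere with five cone points of equal angle in $(\pi,6\pi/5)$ there is no non-empty compact geodesic lamination in $\Sigma_0$ (see section \ref{sec:remarks}), although $\cT_\theta$ has dimension $4$. Our purpose is to show that the missing earthquakes are those whose faults run into the cone points.

\subsection*{Faults ending at the cone points.}

Given $h\in\cT_\theta$, call $\cML(h)$ the space of all measured geodesic laminations of the incomplete surface $(\Sigma_0,h)$. Their support need not be compact, so a weighted geodesic arc between two cone points is an example.

Each $\lambda\in\cML(h)$ defines a right earthquake in the usual way, by shearing the developing map of $h$ along the lifted leaves. The sheared map is equivariant under a new representation $\rho_\lambda:\Gamma\to G$, defined up to conjugation, and it turns by a new total angle $\theta_i(\lambda)$ around $x_i$. Both are defined precisely in section \ref{sec:back}.

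\begin{defi}\label{df:takes}
The right earthquake along $\lambda$ \emph{takes $h$ to $h'\in\cT_{\theta'}$} if $\rho_\lambda$ is the holonomy representation of $h'$ and $\theta_i(\lambda)=\theta'_i$ for all $i$.
\end{defi}

When $\theta=\theta'\in(0,\pi)^n$ this is equivalent to the notion used in \cite{BS}, as Theorem \ref{tm:polygons} will show. Our main result is the following.

\begin{theorem}\label{tm:main}
Let $h\in\cT_\theta$ and $h'\in\cT_{\theta'}$, with $\theta'_i\leq\min(\theta_i,2\pi)$ for all $i$. There is a unique $\lambda\in\cML(h)$ such that the right earthquake along $\lambda$ takes $h$ to $h'$.

In particular, for every $\theta\in(0,2\pi]^n$, any two elements of $\cT_\theta$ are related by a unique right earthquake.
\end{theorem}

Reversing the orientation gives the same statement for left earthquakes.

\subsection*{The earthquake map.}

One can also describe all the representations produced by earthquakes with given final angles. For $\theta'\in(0,2\pi)^n$, consider the conjugacy classes of representations $\Gamma\to G$ sending a positive loop around each $x_i$ to a rotation of angle $\theta'_i$. Let $\cX_{\theta'}$ be the connected component of this space which contains the holonomies of the elements of $\cT_{\theta'}$. It is a ball of dimension $6g-6+2n$ \cite{BY,mondello}.

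\begin{theorem}\label{tm:homeo}
Let $h\in\cT_\theta$, and let $\theta'\in(0,2\pi)^n$ with $\theta'_i\leq\theta_i$ for all $i$. Then $\lambda\mapsto\rho_\lambda$ is a homeomorphism from
$$ \{\lambda\in\cML(h)~|~\theta_i(\lambda)=\theta'_i \mbox{ for all } i\} $$
onto $\cX_{\theta'}$.
\end{theorem}

The holonomy map $\cT_{\theta'}\to\cX_{\theta'}$ is a local homeomorphism, but it can fail to be injective when two of the angles have sum larger than $2\pi$ \cite{mondello-poisson}. So $(h,\lambda)$ cannot in general single out $h'$ among the metrics with the same angles and holonomy. This is the reason for the form of Definition \ref{df:takes}.

\subsection*{Small angles in the target.}

If the angles of $h'$ are less than $\pi$, the earthquake produces the surface itself by cutting and pasting, however large the angles of $h$ are.

\begin{theorem}\label{tm:polygons}
In Theorem \ref{tm:main}, suppose that $\theta'_i<\pi$ for all $i$. Then $\lambda$ is the disjoint union of a compactly supported lamination and of finitely many weighted arcs between cone points. Some arc ends at $x_i$ if and only if $\theta'_i<\theta_i$. The metric $h'$ is obtained by shearing $h$ along $\lambda$, and filling the hole which opens at each such $x_i$ with a convex polygon of area $\theta_i-\theta'_i$ having one interior cone point of angle $\theta'_i$.
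\end{theorem}

\subsection*{The bound $2\pi$ is optimal.}

\begin{theorem}\label{tm:sharp}
Suppose that $\cT_\theta$ and $\cT_{\theta'}$ are non-empty.
\begin{enumerate}
\item If $g\geq 1$ and $\theta'_i>2\pi$ for some $i$, there are $h\in\cT_\theta$ and $h'\in\cT_{\theta'}$ such that no right earthquake takes $h$ to $h'$.
\item If $\theta_i<\pi$ and $\theta_i<\theta'_i$ for some $i$, no right earthquake takes an element of $\cT_\theta$ to an element of $\cT_{\theta'}$.
\end{enumerate}
\end{theorem}

Thus, in positive genus, the Earthquake Theorem holds in $\cT_\theta$ if and only if all the angles are at most $2\pi$.

\subsection*{Relation with convex surfaces in AdS manifolds.}

Polygons opening at the vertices of a fault system appear in the flippable tilings of Fillastre and Schlenker \cite{FS}, which encode convex polyhedral surfaces. In Mess' dictionary, Theorem \ref{tm:main} amounts to prescribing the induced metric and one half of the holonomy of a convex bent surface. The case $\theta'_i=2\pi<\theta_i$, where the spacetime has no particle, corresponds to the problem for which Prosanov \cite{prosanov} proved existence, and uniqueness for small metrics; see \cite{tamburelli,CS2} for smooth surfaces. Our proofs are two-dimensional and do not use those results.

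\subsection*{Outline of the proofs.}

As in \cite{BS}, existence comes from a deformation argument, but each step needs a different proof.
\begin{enumerate}
\item An earthquake is determined by its holonomy, for all cone angles (section \ref{sec:rigid}). This follows from a maximum principle. It was suggested by the one for harmonic functions on the T-graphs of \cite{KS}, in which every segment ends in the interior of another.
\item If $\theta_i(\lambda)<\min(\theta_i,2\pi)$, the faults ending at $x_i$ cut its neighborhood into sectors of angle less than $\pi$ (section \ref{sec:cone}). This is where the bound $2\pi$ enters.
\item When this holds at every cone point, the surface splits into convex pieces, and all nearby representations come from earthquakes (section \ref{sec:local}).
\item The length of $\lambda$ is bounded in terms of $\rho_\lambda$ (section \ref{sec:compact}).
\end{enumerate}
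Because of the second point, the deformation goes through metrics with strictly smaller angles. So the statement with different angles is needed even to treat equal angles.

\section{Background material}\label{sec:back}

\subsection*{The hyperbolic plane.}

We endow $\mathfrak{sl}(2,\R)$ with $\la X,Y\ra=\frac12\tr(XY)$ and take for $\HH$ one sheet of $\{\la p,p\ra=-1\}$. The group $G$ acts by conjugation, written $A\cdot X$. We orient $\HH$ so that the rotation by $\pi/2$ in $T_p\HH=p^\perp$ is the matrix product $Ju=pu$. For $u,v\in T_p\HH$,
\begin{equation}\label{eq:algebra}
p^2=-1~,\qquad pu=-up~,\qquad uv=\la u,v\ra+\la u,Jv\ra p~.
\end{equation}
The rotation of angle $t$ about $p$ is $\exp(tp/2)$. If $\nu$ is a unit normal to a geodesic, $\exp(w\nu/2)$ is the translation of length $w$ along it, to the right for an observer looking in the direction $\nu$.

The universal cover $\Gt$ acts on the universal cover of $\partial\HH$, which the visual angle from any point identifies with $\R$. The translation number $\rot:\Gt\to\R$ is continuous and invariant under conjugation, and $\rot(\exp(tp/2))=t$. An element whose translation number is not in $2\pi\Z$ is a rotation.

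\subsection*{Geodesic laminations on cone surfaces.}

We fix $h\in\cT_\theta$, with no restriction on $\theta$. Let $\Sigmat$ be the universal cover of $\Sigma_0$, $\dev:\Sigmat\to\HH$ a developing map and $\rho_h$ its holonomy. In local computations we omit $\dev$.

A \emph{saddle connection} is a simple geodesic of $\Sigma_0$ with both ends at marked points. Any family of disjoint saddle connections is contained in a geodesic triangulation with vertices the $x_i$. (Complete it to a topological triangulation, pull the new edges tight, and subdivide the remaining polygons.) Such a triangulation has $6g-6+3n$ edges.

An element $\lambda$ of $\cML(h)$ is a closed subset of $\Sigma_0$, which is a disjoint union of simple geodesics inextendible in $\Sigma_0$, together with a locally finite transverse measure of full support. In a small round disk of $\Sigma_0$, it is a Radon measure on the set of geodesics meeting the disk, such that no two geodesics of the support cross inside the disk. We use the topology of weak convergence in each such disk.

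The length $L(\lambda)$ is the total mass of the product of the transverse measure by the length along the leaves. A bound on $L$ bounds the transverse measures locally, and the absence of crossings passes to weak limits. So a sequence of bounded length has a convergent subsequence.

A point is \emph{generic} if it is not on a leaf of positive mass. Almost every point is generic.

\subsection*{The earthquake cocycle.}

We recall the construction of \cite{EM}, in a form which is purely local. Let $x,y$ be generic points in a small disk of $\Sigmat$, and let $m$ be the mass of the leaves separating them. Parametrize those leaves by mass, in their order from $x$ to $y$, and let $\nu(s)$, $0\leq s\leq m$, be their unit normals towards $y$. Set $\beta_\lambda(x,y)=b(m)$, where
\begin{equation}\label{eq:ode}
b'(s)=\tfrac12\, b(s)\nu(s)~,\qquad b(0)=1~.
\end{equation}
This equation can be read in $G$, in $SL(2,\R)$ or in $\Gt$.

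\begin{lemma}\label{lm:cocycle}
The map $\beta_\lambda$ extends to all pairs of generic points of $\Sigmat$, with $\beta_\lambda(x,y)\beta_\lambda(y,z)=\beta_\lambda(x,z)$. If $\lambda_k\to\lambda$ and $x,y$ are generic for all those laminations, then $\beta_{\lambda_k}(x,y)\to\beta_\lambda(x,y)$.
\end{lemma}

\begin{proof}
Let $x,y,z$ be in a small disk. Let $B_x$ be the ordered product \eqref{eq:ode} over the leaves separating $x$ from both other points, and define $B_y,B_z$ likewise. Then $\beta_\lambda(x,y)=B_xB_y^{-1}$, and similarly for the other pairs. This proves the identity locally, and $\Sigmat$ is simply connected.

Continuity can also be checked in a disk. The transverse measures on $[x,y]$ converge weakly. So $m_k\to m$ and, for almost every $s$, the point where the leaf of parameter $s$ meets $[x,y]$ converges. The leaf itself converges, since a limit of leaves of the $\lambda_k$ cannot cross a leaf of $\lambda$. Hence the solutions of \eqref{eq:ode} converge.
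\end{proof}

\begin{defi}
A \emph{right earthquake} of $h$ is a pair $(\lambda,A)$, where $\lambda\in\cML(h)$ and $A$ is a map from the generic points of $\Sigmat$ to $G$ such that $A(y)=A(x)\beta_\lambda(x,y)$. Its \emph{holonomy} is the representation $\rho$ defined by
$$ A(\gamma x)=\rho(\gamma)A(x)\rho_h(\gamma)^{-1}~. $$
\end{defi}

The sheared developing map $\dev_\lambda(x)=A(x)\cdot\dev(x)$ is $\rho$-equivariant. The lamination determines $A$ up to left multiplication by a constant, so it determines the conjugacy class $\rho_\lambda$ of $\rho$. The map $A$ lifts to $SL(2,\R)$ and to $\Gt$, and we use the same letter for the lifts.

Fix a presentation of $\Gamma$ with relation $\prod[a_j,b_j]\prod c_i=1$, where $c_i$ is a positive loop around $x_i$. Let $R_i\in\Gt$ be the lift of $\rho_h(c_i)$ with translation number $\theta_i$. The element $C_i=A(c_ix)R_iA(x)^{-1}$ of $\Gt$ is a lift of $\rho(c_i)$ which does not depend on $x$. We define
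$$ \theta_i(\lambda)=\rot(C_i)~. $$
By Lemma \ref{lm:cocycle}, $\rho_\lambda$ and $\theta_i(\lambda)$ depend continuously on $\lambda$.

\subsection*{Representations with angles.}

Let $\cR$ be the set of pairs $(\rho,\vartheta)\in\Hom(\Gamma,G)\times\R^n$ such that each $\rho(c_i)$ has a lift with translation number $\vartheta_i$. It is a covering space of $\Hom(\Gamma,G)\cong G^{2g+n-1}$, hence a manifold of dimension $6g-3+3n$. Cone metrics and earthquakes define points of $\cR$. So do complete hyperbolic metrics on $\Sigma_0$, with $\vartheta=0$; by Fenchel--Nielsen coordinates those points form a path-connected set. We call $\cR_h\subset\cR$ the set of points defined by right earthquakes of $h$.

Evaluating the relation of $\Gamma$ in $\Gt$, with the lifts of the $\rho(c_i)$ given by $\vartheta$, yields the translation by $2\pi e$ for an integer $e$. This Euler number is locally constant on $\cR$, and equals $2g-2+n$ for complete metrics. We will use two known results.
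\begin{itemize}
\item If all the $\rho(c_i)$ are hyperbolic and $e(\rho,0)=2g-2+n$, then $\rho$ is the holonomy of a complete hyperbolic metric on $\Sigma_0$ (\cite{goldman}, see also \cite{BIW}).
\item If $\theta'\in(0,2\pi)^n$ and $\cT_{\theta'}\neq\emptyset$, then $\cX_{\theta'}$ consists of all the classes of representations $\rho$ with $(\rho,\theta')\in\cR$ and $e(\rho,\theta')=2g-2+n$ \cite{BY,mondello}. This is needed only for Theorem \ref{tm:homeo}.
\end{itemize}

\section{Earthquakes near the cone points}\label{sec:cone}

\subsection*{Radii and chords.}

Let $\lambda\in\cML(h)$ and let $p\in\Sigma$, marked or not. In a small punctured disk around $p$, a component of a leaf is either a \emph{radius} or a \emph{chord}, which stays at positive distance from $p$. All of them cross a slightly larger circle transversally, so their total mass is finite. It follows that $L(\lambda)<\infty$, and that the mass of the chords coming within distance $r$ of $p$ tends to $0$ with $r$.

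\begin{lemma}\label{lm:arcs}
The transverse measure of the radii at the marked points is carried by finitely many saddle connections.
\end{lemma}

\begin{proof}
The integral, over those radii, of the length of the leaf containing them is at most $2L(\lambda)$. So almost every such leaf has finite length, and is therefore a saddle connection. There are at most $6g-6+3n$ disjoint saddle connections.
\end{proof}

We call \emph{arcs} of $\lambda$ its saddle connections of positive mass.

Use polar coordinates $(r,\omega)$, $\omega\in\R$, on the universal cover of the punctured disk, mapped to $\Sigmat$. We still write $p$ for the center of its developed image, and $e_\omega\in T_p\HH$ for the unit vector in the direction $\omega$. The radii of positive mass have a discrete set of directions, which cuts $\R$ into open intervals called \emph{sectors}.

\begin{lemma}\label{lm:sectors}
Let $(\lambda,A)$ be a right earthquake. When $y\to p$ in a sector $\sigma$, with bounded polar angle, $A(y)$ has a limit $A_\sigma$. If $\sigma'$ follows $\sigma$ across a radius of direction $\omega$ and mass $w$, then $A_{\sigma'}=A_\sigma\exp(wJe_\omega/2)$. In particular $A$ is bounded on each lifted triangle of a geodesic triangulation.
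\end{lemma}

\begin{proof}
Two points within distance $r$ of $p$, with bounded polar angles, are joined by a bounded number of segments, staying within distance $r$ of $p$, along which $\omega$ is monotone. A chord subtends an angle less than $\pi$, so this path meets a bounded number of lifts of each chord. The chords therefore contribute a mass tending to $0$ with $r$. What remains is the contribution of the radii of positive mass.
\end{proof}

Call an open interval of length $\pi$ a \emph{half-disk} of $\lambda$ at $p$ if the union of its two boundary radii is a limit of chords of $\lambda$.

\begin{lemma}\label{lm:halfdisks}
The half-disks of $\lambda$ at $p$ are pairwise disjoint. If $\omega$ is in none of them, the ray of direction $\omega$ meets no chord near $p$. If $\omega$ is in a half-disk with midpoint $\omega_0$, the chords meeting this ray within distance $t$ of $p$ have outward unit normal $e_{\omega_0}+O(t)$.
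\end{lemma}

\begin{proof}
The boundary radii of a half-disk are leaves. No interior radius is a leaf, since it would cross chords. This gives the first point.

A chord at distance $d$ from $p$ subtends an angle $\pi-O(d)$. If chords meet the ray arbitrarily close to $p$, a subsequence of them defines a half-disk whose closure contains $\omega$. The ray is not a leaf, so $\omega$ is interior. Finally a chord meeting a half-disk stays inside it, so its closest point to $p$ has direction $\omega_0+O(d)$.
\end{proof}

\subsection*{The polygonal line at a cone point.}

Take now $p=x_i$ and write $C=C_i$. Let $A_\omega\in\Gt$ be the limit of $A$ in the sector containing $\omega$, so that $A_{\omega+\theta_i}=CA_\omega R_i^{-1}$. Let $\Lambda(\omega)$ be the image under $A_\omega$ of the oriented line through $p$ directed by $e_\omega$. Its left unit normal and its lifted forward and backward endpoints are
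$$ \nu(\omega)=A_\omega\cdot Je_\omega~,\qquad f_+(\omega)=A_\omega(\omega)~,\qquad f_-(\omega)=A_\omega(\omega+\pi)~, $$
where visual angles are taken from $p$.

A translation preserves its axis, so these three functions extend continuously to all $\omega\in\R$. The $f_\pm$ are strictly increasing, and
$$ f_+<f_-<f_++2\pi~,\qquad f_\pm(\omega+\theta_i)=Cf_\pm(\omega)~,\qquad \nu(\omega+\theta_i)=C\cdot\nu(\omega)~. $$
In a sector, $\Lambda(\omega)$ turns at unit speed about the point $A_\omega\cdot p$. At an arc of weight $w$, this point moves forward by $w$ along $\Lambda(\omega)$. It thus describes a $C$-invariant polygonal line.

\begin{lemma}\label{lm:twolines}
Let $\omega_1<\omega_2$, with $f_+(\omega_2)<f_-(\omega_1)$ and $f_-(\omega_2)<f_+(\omega_1)+2\pi$. Then $\Lambda(\omega_1)$ and $\Lambda(\omega_2)$ cross at an angle $\alpha$ such that $\omega_2-\omega_1\leq\alpha<\pi$.
\end{lemma}

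\begin{proof}
For $\omega\in(\omega_1,\omega_2]$ we have $f_+(\omega_1)<f_+(\omega)<f_-(\omega_1)<f_-(\omega)<f_+(\omega_1)+2\pi$. So $\Lambda(\omega)$ crosses $\Lambda(\omega_1)$ at an oriented angle $\alpha(\omega)\in(0,\pi)$. Differentiating $\cos\alpha(\omega)=\la\nu(\omega_1),\nu(\omega)\ra$ in a sector gives $\alpha'=\cosh d\geq1$, where $d$ is the distance from $A_\omega\cdot p$ to the crossing point.
\end{proof}

We say that $\lambda$ \emph{surrounds} $x_i$ if all its sectors at $x_i$ have length less than $\pi$.

\begin{lemma}\label{lm:surround}
If $\theta_i(\lambda)<\min(\theta_i,2\pi)$, then $\lambda$ surrounds $x_i$.
\end{lemma}

\begin{proof}
Suppose that some sector contains an open interval of length $\pi$, say $(-\pi,0)$, and that $\vartheta:=\theta_i(\lambda)<2\pi$. We show that $\vartheta\geq\theta_i$. If no arc ends at $x_i$, then $C$ is conjugate to $R_i$ and $\vartheta=\theta_i$.

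Otherwise $\delta:=\theta_i-\pi\geq0$. Since $A_\omega$ is constant on $(-\pi,0)$,
\begin{equation}\label{eq:gap}
f_+(\delta)=Cf_-(0)-2\pi~,\qquad f_-(\delta)=Cf_+(0)~,\qquad \nu(\delta)=-C\cdot\nu(0)~.
\end{equation}
Thus $Cf_+(0)\geq f_-(0)$ and $Cf_-(0)\geq f_+(0)+2\pi$. Hence $C^2f_+(0)\geq f_+(0)+2\pi$ and $\vartheta\geq\pi$. This settles the case $\delta=0$.

Let $\delta>0$. The element $C$ is a rotation of angle $\vartheta\in[\pi,2\pi)$, so $C\xi<\xi+2\pi$ for all $\xi$. By \eqref{eq:gap}, Lemma \ref{lm:twolines} applies to $0$ and $\delta$, and the two lines cross at an angle $\alpha\in[\delta,\pi)$. If $d$ is the distance from $\Lambda(0)$ to the center of $C$,
$$ \cos(\pi+\alpha)=\la\nu(0),C\cdot\nu(0)\ra=\cosh^2d\,\cos\vartheta-\sinh^2d\leq\cos\vartheta~. $$
The cosine increases on $[\pi,2\pi]$, so $\vartheta\geq\pi+\alpha\geq\theta_i$.
\end{proof}

The next lemma is used only for Theorems \ref{tm:polygons} and \ref{tm:sharp}(2).

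\begin{lemma}\label{lm:hole}
Suppose that $\vartheta=\theta_i(\lambda)\in(0,\pi)$ and that some arc ends at $x_i$. Let $q$ be the center of $C$. Then $\lambda$ surrounds $x_i$, and $q$ is strictly on the left of every $\Lambda(\omega)$. The triangles joining $q$ to the sides of one period of the polygonal line glue to a convex polygon $K_i$, with a cone point of angle $\vartheta$ and with exterior angles the lengths of the sectors. Its area is $\theta_i-\vartheta$, so that $\vartheta<\theta_i$.
\end{lemma}

\begin{proof}
The function $s(\omega)=\la\nu(\omega),q\ra$ is $\theta_i$-periodic, and $s''+s=0$ in each sector. At an arc of weight $w$, $\nu'$ jumps by $-2\sinh(w/2)z$, where $z\in\HH$ is the midpoint of the corresponding side. So $s''+s$ is a non-zero positive measure, and $s$ has positive mean.

Suppose that $s$ vanishes somewhere, and let $(\omega_1,\omega_2)$ be a maximal interval on which $s>0$. Its length is at most $\theta_i$, and at least $\pi$ by Sturm comparison. Measure visual angles from $q$. Then $f_-=f_++\pi$ at $\omega_1$ and $\omega_2$, and
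$$ f_+(\omega_2)\leq f_+(\omega_1)+\vartheta<f_+(\omega_1)+\pi~. $$
Lemma \ref{lm:twolines} gives $\omega_2-\omega_1<\pi$, a contradiction.

So $s>0$, which forces the sectors to have length less than $\pi$. Seen from $q$, the vertex $A_\omega\cdot p$ has a polar angle in $(f_+(\omega)-\pi,f_+(\omega))$. This angle increases along each side, and by $\vartheta$ over a period. This gives the polygon, and its area follows from the Gauss--Bonnet formula.
\end{proof}

\section{An earthquake is determined by its holonomy}\label{sec:rigid}

\begin{prop}\label{pr:rigid}
For any cone angles, two right earthquakes $(\lambda_1,A_1)$ and $(\lambda_2,A_2)$ of $h$ with the same holonomy are equal.
\end{prop}

\subsection*{The comparison function.}

Lift $A_1,A_2$ to $SL(2,\R)$. At points which are generic for both laminations, set
$$ \phi(x)=A_1(x)^{-1}A_2(x)~,\qquad \psi(x)=-\tfrac12\tr\big(\phi(x)\dev(x)\big)~. $$
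Since $\phi(\gamma x)=\pm\rho_h(\gamma)\phi(x)\rho_h(\gamma)^{-1}$, the function $|\psi|$ is $\Gamma$-invariant. It is bounded by Lemma \ref{lm:sectors}. We will show that it vanishes.

In this section the sectors at a point $p$, marked or not, are cut by the radii of positive mass of both laminations. In a sector $\sigma=(\omega_-,\omega_+)$, possibly equal to $\R$, the limit of $\phi$ at $p$ can be written
$$ \phi_\sigma=a+Mp+JW~,\qquad a,M\in\R~,\quad W\in T_p\HH~, $$
and $M$ is the limit of $\psi$.

Let $\nu_1,\nu_2\in T_p\HH$ be unit vectors and let $m_1,m_2\geq0$. Write $\mathsf c_k=\cosh(m_k/2)$ and $\mathsf s_k=\sinh(m_k/2)$. By \eqref{eq:algebra}, the coefficient of $p$ in $\exp(-m_1\nu_1/2)\,\phi_\sigma\exp(m_2\nu_2/2)$ is
\begin{equation}\label{eq:F}
F=M\big(\mathsf c_1\mathsf c_2+\mathsf s_1\mathsf s_2\la\nu_1,\nu_2\ra\big)+\mathsf s_1\mathsf c_2\la W,\nu_1\ra+\mathsf c_1\mathsf s_2\la W,\nu_2\ra-a\,\mathsf s_1\mathsf s_2\la\nu_1,J\nu_2\ra~.
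\end{equation}
The factor of $M$ is at least $1$. The two terms containing $W$ come with the same sign because both earthquakes are right earthquakes.

We will follow $\psi$ along a ray $y_t=\cosh t\,p+\sinh t\,v$ contained in $\sigma$, at its generic points. Let $m_k=m_k(t)$ be the $\lambda_k$-mass of the segment from $p$ to $y_t$; it tends to $0$ with $t$. Then $\phi(y_t)=\beta_1^{-1}\phi_\sigma\beta_2$, where $\beta_k$ is the ordered product \eqref{eq:ode} for $\lambda_k$ along this segment.

\begin{lemma}\label{lm:first}
Suppose that $M\geq0$, and that $W$ is a positive multiple of $e_\omega$ with $\omega_-<\omega\leq\omega_+$. Then $\psi>M$ at some points close to $p$.
\end{lemma}

\begin{proof}
Take $v=e_{\omega-\epsilon}$, with $\epsilon\in(0,\pi)$ so small that $[\omega-\epsilon,\omega)$ lies in $\sigma$ and contains no endpoint of a half-disk of $\lambda_1$ or $\lambda_2$. Then $\la JW,v\ra<0$.

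If $\omega-\epsilon$ is in a half-disk of $\lambda_k$, let $\nu_k$ be the unit vector in its middle direction. The closure of this half-disk contains $\omega$, so $\la W,\nu_k\ra\geq0$. Otherwise $m_k=0$ for small $t$, and we set $\nu_k=e_\omega$. In both cases Lemma \ref{lm:halfdisks} gives $\beta_k=\exp(m_k\nu_k/2)+O(m_kt)$. Therefore
$$ \psi(y_t)=F-t\la JW,v\ra+o(t)~. $$
If one of the $\la W,\nu_k\ra$ is positive, the corresponding term of \eqref{eq:F} absorbs the last one for small $t$. If both vanish, then $\nu_1=\pm\nu_2$ and the last term is zero. So $F\geq M$ for small $t$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lm:second}
Suppose that $M>0$, $W=0$ and $\sigma=\R$. Then $\psi>M$ at some points close to $p$.
\end{lemma}

\begin{proof}
Exchanging the two earthquakes and changing the sign of one lift replaces $\phi$ by $-\phi^{-1}$. This preserves $\psi$ and changes $a$ to $-a$, so we can suppose that $a\leq0$.

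Choose a direction which is in no half-disk of $\lambda_1$; this is possible since they are disjoint bounded open intervals. Then $\beta_1=1$ for small $t$. If $m_2=0$ for small $t$, then $\psi(y_t)=M\cosh t>M$.

Otherwise the direction is in a half-disk of $\lambda_2$, whose middle vector $\nu_2$ satisfies $|\la J\nu_2,v\ra|<\kappa$ for some $\kappa<1$. The normals $\nu(s)$ in \eqref{eq:ode} are $\nu_2+O(t)$, and $\la\nu(s),y_t\ra\geq0$. Write $\frac12\int_0^{m_2}\nu(s)ds=\mu\bar\nu$, with $\mu>0$ and $\la\bar\nu,\bar\nu\ra=1$. Then $\mu\sim m_2/2$, $\bar\nu=\nu_2+O(t)$ and $\la\bar\nu,y_t\ra\geq0$.

The difference between $\nu(s)$ and its mean is $O(t)$ and has zero integral. Variation of constants in \eqref{eq:ode} therefore gives
$$ \beta_2=\cosh\mu+\sinh\mu\,\bar\nu+O(\mu^2t)~. $$
Substituting in $\psi(y_t)=-\frac12\tr((a+Mp)\beta_2y_t)$, we get for small $t$
\begin{align*}
\psi(y_t)&=-a\sinh\mu\,\la\bar\nu,y_t\ra+M\Big(\cosh\mu\cosh t-\sinh\mu\sinh t\,\big(\la J\nu_2,v\ra+O(t)\big)\Big)+O(\mu^2t)\\
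&\geq M\big(\kappa\cosh(\mu-t)+(1-\kappa)\cosh\mu\cosh t\big)+O(\mu^2t)\\
&\geq M+\tfrac12M(1-\kappa)(\mu^2+t^2)+O(\mu^2t)~>~M~.\qedhere
\end{align*}
\end{proof}

\subsection*{Proof of Proposition \ref{pr:rigid}.}

Suppose that $M=\sup|\psi|>0$. By compactness of $\Sigma$, and after changing the sign of $A_2$ if needed, $M$ is the limit of $\psi$ at some point $p$ in some sector $\sigma$.

Consider a boundary radius of $\sigma$, if there is one. Let $w_1,w_2$ be its masses for the two laminations and $\nu$ its unit normal pointing out of $\sigma$. By \eqref{eq:F}, the limit of $\psi$ in the adjacent sector is
$$ M\cosh\frac{w_1+w_2}2+\la W,\nu\ra\sinh\frac{w_1+w_2}2~. $$
This is at most $M$, so $\la W,\nu\ra<0$ at each boundary radius. If $W=0$, it follows that $\sigma=\R$, which contradicts Lemma \ref{lm:second}.

If $W\neq0$, Lemma \ref{lm:first} shows that no determination of the direction of $W$ is in $(\omega_-,\omega_+]$. So some determination $\omega$ satisfies $\omega\leq\omega_-<\omega_+<\omega+2\pi$. The two boundary inequalities read
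$$ \sin(\omega_--\omega)<0~,\qquad \sin(\omega_+-\omega)>0~. $$
They imply that $\omega_+-\omega<\pi<\omega_--\omega$, which is absurd.

Hence $\psi\equiv0$. At a generic point of $\Sigmat$ we have $\sigma=\R$, and Lemma \ref{lm:first} with $M=0$ gives $W=0$. So $\phi=\pm1$, and $A_1=A_2$ in $G$.

Finally $A$ determines $\lambda$. Along a segment with generic endpoints $A$ has bounded variation. Its jumps are the $\exp(w\nu/2)$ at the leaves of positive mass, and the non-atomic part of $A^{-1}dA$ is that of $\frac12\nu\,d\lambda$. So $\lambda_1=\lambda_2$. \qed

\section{Local deformations}\label{sec:local}

The goal of this section is the following statement.

\begin{prop}\label{pr:open}
Let $(\rho,\vartheta)\in\cR_h$, with $\vartheta_i<\min(\theta_i,2\pi)$ for all $i$. Then $\cR_h$ contains a neighborhood of $(\rho,\vartheta)$ in $\cR$.
\end{prop}

We have to produce enough laminations close to a given one. They will be the bending laminations of convex envelopes, a construction which is familiar from flat spacetimes (see \cite{mess,BF}).

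\subsection*{Potentials.}

A function on a convex subset of $\HH$ is called \emph{linear}, or \emph{convex}, if its homogeneous extension of degree one is. Convexity means that $u''\geq u$ along geodesics. A measured lamination $\mu$ of a convex open set has a convex \emph{potential}, defined up to linear functions by
$$ u(x)=\int\la\nu,x\ra\,d\mu~. $$
The integral is over the leaves separating a generic base point from $x$, with normal $\nu$ towards $x$. The potential is linear on each leaf and on each complementary region.

The distribution $\Hess u-u\,h$ is the integral over the leaves of $\nu\otimes\nu$ times arc length. So $u$ determines $\mu$, and $\Delta u-2u$ is its length measure. If a sequence of potentials converges locally uniformly, the length measures are therefore locally bounded, and every limit lamination has the limit function as a potential. Thus the laminations converge.

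\subsection*{Laminations on a convex piece.}

Let $P$ be a compact connected hyperbolic surface with piecewise geodesic boundary, whose corners have angles less than $\pi$. Suppose that it has a geodesic triangulation with vertices the corners, and let $N_P$ be the number of interior edges.

\begin{lemma}\label{lm:chart}
There is a continuous injective family $(\mu_y)_{y\in\R^{N_P}}$ of measured geodesic laminations of the interior of $P$, all disjoint from a fixed neighborhood of the open sides of $P$, which contains every compactly supported measured lamination.
\end{lemma}

\begin{proof}
The universal cover $\Pt$ is a convex subset of $\HH$, the convex hull of its set of corners $V$. Let $Z$ be the closure of $V$ in the closed Klein disk. Each corner is isolated in $Z$, and since its angle is less than $\pi$, some affine function vanishes at this corner and is at least $1$ on the rest of $Z$. Moreover the line of a side meets $Z$ only at the two ends of that side. So the geodesics with endpoints in $Z$, other than the sides, avoid a neighborhood of the open sides.

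\emph{Construction.} Fix a point $o$ inside a triangle of $\Pt$. For $y\in\R^{N_P}$, let $u_y$ be the function which is linear on each triangle, vanishes near $o$, and changes by $y_e\la\nu,\cdot\ra$ when a lift of the edge $e$ is crossed in the direction of its unit normal $\nu$.

A segment $[o,x]$ crosses a bounded number of edges per unit length. An edge crossed at distance $t$ from $o$ contributes at most $|y|\sinh(d(o,x)-t)\leq|y|e^{-t}\cosh d(o,x)$. Hence $|u_y(x)|\leq K|y|\cosh d(o,x)$ for some constant $K$. Define
$$ \hat u_y(x)=\inf\Big\{\sum t_ju_y(z_j)~\Big|~x=\sum t_jz_j,\ t_j\geq0,\ z_j\in V\Big\}~, $$
the sums being finite. Since $\cosh d(o,\cdot)$ is linear, $\hat u_y$ is finite and
\begin{equation}\label{eq:lip}
|\hat u_y-\hat u_{y'}|\leq K|y-y'|\cosh d(o,\cdot)~.
\end{equation}
It is the largest convex function which is at most $u_y$ on $V$, and $\hat u_y\leq u_y$ everywhere. The affine functions mentioned above show that, when $x$ tends to a corner $z$, the total weight of the other corners (in the Klein model) tends to $0$. So $\hat u_y(x)\to u_y(z)$.

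Replace $V$ by an increasing sequence of finite subsets exhausting it. The corresponding envelopes are potentials of finite weighted families of disjoint diagonals. They decrease to $\hat u_y$, locally uniformly in the interior of $\Pt$. So $\hat u_y$ is the potential of a lamination whose leaves have their endpoints in $Z$.

For $\gamma\in\pi_1(P)$, the function $u_y\circ\gamma-u_y$ is linear, and it equals $\hat u_y\circ\gamma-\hat u_y$. The lamination therefore descends to a lamination $\mu_y$ of $P$, which is continuous in $y$ by \eqref{eq:lip}. It determines the restriction of $u_y$ to $V$ up to a linear function, so it determines $y$.

\emph{Compactly supported laminations.} Let $\mu$ have compact support in the interior of $P$. A potential $u$ of its lift extends to $\Pt$ and is linear on each side. Interpolate the values of $u$ on $V$ linearly on each triangle. After subtracting a linear function from $u$, this interpolation is some $u_y$.

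Then $u\leq\hat u_y\leq u_y$, and $u=u_y$ on the boundary. So $\hat u_y-u$ descends to a continuous function $f\geq0$ on $P$, vanishing on $\partial P$. Through each interior point passes a segment on which $u$ is linear, and along it $f''\geq f$. So $f$ has no positive maximum. Hence $f=0$ and $\mu=\mu_y$.
\end{proof}

\subsection*{Proof of Proposition \ref{pr:open}.}

Let $(\lambda,A)$ be the earthquake defining $(\rho,\vartheta)$. By Lemma \ref{lm:surround}, $\lambda$ surrounds every $x_i$. A chord close to $x_i$ subtends an angle close to $\pi$ and would cross an arc, so there is none. By Lemma \ref{lm:arcs}, $\lambda$ is thus the disjoint union of its arcs and of a compactly supported lamination.

Complete the arcs to a geodesic triangulation, and cut $\Sigma$ along the arcs. The pieces satisfy the hypotheses of Lemma \ref{lm:chart}. Varying the weights of the arcs and the parameter $y$ in each piece gives a continuous injective family in $\cML(h)$ containing $\lambda$. It has one parameter for each edge of the triangulation, so it is parametrized by an open subset $U$ of $\R^{6g-6+3n}$.

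Choose $x_0\in\Sigmat$ close to a lifted arc, so that it is on no leaf of the family. Letting $A(x_0)$ vary in $G$, we obtain a continuous map $U\times G\to\cR$ with image in $\cR_h$. It is injective by Proposition \ref{pr:rigid}. Both manifolds have dimension $6g-3+3n$, so its image is open by invariance of domain. \qed

\section{Compactness}\label{sec:compact}

\subsection*{A length estimate.}

In \cite{BS} the lamination is controlled through its intersections with closed geodesics. Here simple closed geodesics may not exist, so we average over the geodesic flow instead. The estimate below uses the invariant cone technique of \cite{wojtkowski}.

\begin{lemma}\label{lm:cone}
Let $(\lambda,A)$ be a right earthquake with holonomy $\rho$.
\begin{enumerate}
\item Let $[x,y]$ be a geodesic segment of $\Sigmat$ with generic endpoints, and let $\alpha\in(0,\pi)$ be the angle at which it crosses the leaves. Then
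$$ d(\dev_\lambda(x),\dev_\lambda(y))\geq\int_{[x,y]}\sin\alpha\,d\lambda~. $$
\item If $\gamma$ is a closed geodesic of $(\Sigma_0,h)$, then $\rho(\gamma)$ is not elliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ and $Y=Jv$ be the unit tangent and normal to the segment at $x$, and let $T$ be its length. Choose a basis of $\R^2$ in which
$$ Y=\begin{pmatrix}1&0\\0&-1\end{pmatrix}~,\qquad v=\begin{pmatrix}0&1\\1&0\end{pmatrix}~. $$
Set $Q=\beta_\lambda(x,y)\exp(TY/2)$. The distance to be estimated is $d(x,Q\cdot x)=2\log\|Q\|$.

The matrix $Q$ is the ordered product, along the segment, of the exponentials of $\frac12Y\,dt$ and of $\frac12(\sin\alpha\,v+\cos\alpha\,Y)\,d\lambda$. These generators have non-negative off-diagonal entries, so $Q$ has non-negative entries. Let them act on the right on a row vector $(\xi,\eta)$, starting from $(1,1)$. The diagonal parts preserve $\xi\eta$, so
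$$ d(\xi\eta)=\tfrac12(\xi^2+\eta^2)\sin\alpha\,d\lambda\geq\xi\eta\sin\alpha\,d\lambda~. $$
At the end $\xi\eta\leq\frac12(\xi^2+\eta^2)\leq\|Q\|^2$, which proves (1).

For (2) take $y=\gamma x$ on a lift of $\gamma$. Then $\rho(\gamma)$ is conjugate to $Q$, and a matrix with non-negative entries and determinant $1$ has trace at least $2$. This applies unless $\gamma$ is a leaf of positive mass. In that case the limit of $A$ on one side of the lifted leaf conjugates $\rho_h(\gamma)$ to $\rho(\gamma)$.
\end{proof}

Fix a geodesic triangulation $\tau$ of $h$, with total edge length $\ell(\tau)$, and a point $o\in\HH$. Let $D\subset\Sigmat$ be the union of one lift of each triangle, and let $S$ be the finite set of $\gamma\in\Gamma$ such that $\gamma D$ and $D$ share an edge.

\begin{lemma}\label{lm:length}
If $(\lambda,A)$ has holonomy $\rho$, then $\pi L(\lambda)\leq4\,\ell(\tau)\max_{\gamma\in S}d(o,\rho(\gamma)\cdot o)$.
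\end{lemma}

\begin{proof}
Call $K$ the maximum. By Lemma \ref{lm:sectors}, $\dev_\lambda$ is bounded on $D$. So, if $[x,y]$ crosses $k$ edges, $d(\dev_\lambda(x),\dev_\lambda(y))\leq kK+K'$, where $K'$ depends on the earthquake but not on the segment.

The geodesic flow of $\Sigma_0$ is defined for all time at almost every unit vector, and it preserves the Liouville measure, which is finite. Integrate over the segments of length $T$. By Santal\'o's formula, the integral of $k$ is $4T\ell(\tau)$, and that of $\int\sin\alpha\,d\lambda$ is $TL(\lambda)\int_0^{2\pi}\sin^2\alpha\,d\alpha=\pi TL(\lambda)$. Lemma \ref{lm:cone} gives $\pi TL(\lambda)\leq4TK\ell(\tau)+O(1)$, and we let $T\to\infty$.
\end{proof}

\subsection*{Limits of earthquakes.}

\begin{prop}\label{pr:closed}
Suppose that the points of $\cR$ defined by right earthquakes $(\lambda_k,A_k)$ converge to $(\rho,\vartheta)$, and that $\rho$ fixes no point of $\partial\HH$. Then $(\rho,\vartheta)\in\cR_h$, and the $\lambda_k$ converge to the corresponding lamination.
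\end{prop}

\begin{proof}
By Lemma \ref{lm:length}, a subsequence of $(\lambda_k)$ converges to some $\lambda$. Let $x_0$ be generic for all those laminations and set $B_k=A_k(x_0)$. If $\rho_k$ is the holonomy of $(\lambda_k,A_k)$, the representations $B_k^{-1}\rho_kB_k$ converge by Lemma \ref{lm:cocycle}. So each $\rho_k(\gamma)$ moves $B_k\cdot o$ by a bounded distance. A limit of the $B_k\cdot o$ in $\partial\HH$ would then be fixed by $\rho$.

Hence $(B_k)$ is bounded, and a subsequence gives an earthquake along $\lambda$ which defines $(\rho,\vartheta)$. By Proposition \ref{pr:rigid}, $\lambda$ does not depend on the subsequence.
\end{proof}

The hypothesis on $\rho$ holds as soon as some $\vartheta_i$ is not in $2\pi\Z$. It also holds for the holonomy of a complete hyperbolic metric on $\Sigma_0$ or on $\Sigma$.

\section{Proof of the main results}

\subsection*{From cone points to cusps.}

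\begin{lemma}\label{lm:path}
Let $h'\in\cT_{\theta'}$, with $\theta'$ arbitrary. There is a path in $\cR$ from $(\rho_{h'},\theta')$ to a point defined by a complete metric on $\Sigma_0$, whose intermediate points are defined by cone metrics with angle less than $\theta'_i$ at each $x_i$.
\end{lemma}

\begin{proof}
Take a geodesic triangulation of $h'$ and multiply all edge lengths by $t>1$. Up to scaling, this amounts to keeping the lengths and lowering the curvature, so all angles strictly decrease.

For a corner of a triangle, with angle $\alpha$, let $r$ be the distance from the vertex to the adjacent contact points of the inscribed circle. It is the half-perimeter minus the opposite side, and $\tan(\alpha/2)\leq1/\sinh r$. Stop at a value of $t$ so large that this bound alone makes the angle at each $x_i$ less than $\theta'_i$.

Then add $s\in[0,\infty)$ to all lengths. Each $r$ increases by $s/2$, so the bound persists. As $s\to\infty$, the triangles, seen from the centers of their inscribed circles, converge to ideal triangles. The signed distance between the two contact points on each edge stays constant. So the holonomy converges to that of the surface glued from ideal triangles with those shears. Around a vertex the shears are the successive differences of the numbers $r$. Their sum is zero, so the limit surface is complete.
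\end{proof}

\begin{lemma}\label{lm:start}
The set $\cR_h$ contains a point defined by a complete metric on $\Sigma_0$.
\end{lemma}

\begin{proof}
Let $\lambda_w$ be the triangulation $\tau$ with weight $w$ on every edge. Let $\alpha_1,\dots,\alpha_k\in(0,\pi)$ be the angles of the triangles at $x_i$. By Lemma \ref{lm:sectors}, $C_i$ is conjugate in $\Gt$ to
$$ \prod_{j=1}^k\exp(wJe_0/2)\exp(\alpha_jp/2)~. $$
Fix $\epsilon>0$ with $\alpha_j+\epsilon<\pi$ for all $j$. The translation $\exp(wJe_0/2)$ attracts the interval $(0,\pi)$ towards $0$. For $w$ large, each factor therefore maps $[0,\epsilon]$ into $(0,\epsilon)$. So all the $C_i$ are hyperbolic, with translation number $0$.

Letting $w$ decrease to $0$ joins this point of $\cR$ to $(\rho_h,\theta)$, which has Euler number $2g-2+n$ by Lemma \ref{lm:path}. We conclude by Goldman's theorem, recalled in section \ref{sec:back}.
\end{proof}

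\subsection*{Proof of Theorem \ref{tm:main}.}

Uniqueness follows from Proposition \ref{pr:rigid}. For existence, start from the point given by Lemma \ref{lm:start}. Join it, through complete metrics, to the endpoint of the path given by Lemma \ref{lm:path} for $h'$, and follow that path backwards. We obtain a path $c:[0,1]\to\cR$ with $c(0)\in\cR_h$ and $c(1)=(\rho_{h'},\theta')$.

For $t<1$, the $i$-th angle of $c(t)$ is less than $\theta'_i\leq\min(\theta_i,2\pi)$. So the set of $t$ for which $c(t)\in\cR_h$ meets $[0,1)$ in an open set, by Proposition \ref{pr:open}. It is closed in $[0,1]$ by Proposition \ref{pr:closed}. It contains $0$, hence it contains $1$. \qed

\subsection*{Proof of Theorem \ref{tm:homeo}.}

Scaling the transverse measure to $0$ shows that every point of $\cR_h$ has Euler number $2g-2+n$. So the map takes values in $\cX_{\theta'}$. It is continuous, it is injective by Proposition \ref{pr:rigid}, and by Proposition \ref{pr:closed} it has closed image and continuous inverse.

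Suppose first that $\theta'_i<\theta_i$ for all $i$. The image is open by Proposition \ref{pr:open} and non-empty by Theorem \ref{tm:main}, so it is all of $\cX_{\theta'}$.

In general let $\rho$ represent a point of $\cX_{\theta'}$. It fixes no point of $\HH$, since otherwise $\sum\theta'_i=2\pi e=2\pi(2g-2+n)$. Its image contains a non-trivial rotation, so it fixes no non-zero vector of $\mathfrak{sl}(2,\R)$. By Poincar\'e duality, the restriction map from $H^1(\Gamma,\mathfrak{sl}(2,\R))$ to $\bigoplus_iH^1(\la c_i\ra,\mathfrak{sl}(2,\R))$ is then onto. In other words the rotation angles define a submersion at $\rho$.

So $(\rho,\theta')$ is a limit of points of $\cR$ with the same Euler number and with all angles strictly smaller. They are in $\cR_h$ by the first case, and so is $(\rho,\theta')$ by Proposition \ref{pr:closed}. \qed

\subsection*{Proof of Theorem \ref{tm:polygons}.}

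If some arc ends at $x_i$, Lemma \ref{lm:hole} shows that $\theta'_i<\theta_i$ and that $\lambda$ surrounds $x_i$, so that no chord comes close to $x_i$. If no arc ends at $x_i$, then $\theta_i=\theta'_i<\pi$, and a chord close to $x_i$ would cross itself. So $\lambda$ is the disjoint union of its arcs and of a compactly supported lamination $\lambda_c$.

Cut $\Sigma$ along the arcs, and attach each corner at $x_i$ to the corresponding vertex of the polygon $K_i$ of Lemma \ref{lm:hole}. An arc from $x_i$ to $x_j$, of length $\ell$ and weight $w$, leaves a quadrilateral hole with sides $\ell,w,\ell,w$. Close it by flattening it to a segment of length $\ell+w$. Starting from the end at $x_i$, this segment has on its left a side of $K_i$ followed by a copy of the arc, and on its right the other copy of the arc followed by a side of $K_j$.

Flattening those disks does not change the marked topological surface. Each vertex of a $K_i$ is interior to one of the segments. There the angles of $K_i$ and of the attached corner add up to $\pi$ on one side, and the angle on the other side is also $\pi$. We thus obtain a hyperbolic metric whose only singularities are the cone points of angles $\theta'_i<\pi$. On the pieces of $\Sigma$, its developing map is the shear of $\dev$ along the arcs.

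The lamination $\lambda_c$ lies in those pieces. The earthquake along it, in the sense of \cite[section 3]{BS}, gives a metric in $\cT_{\theta'}$ with holonomy $\rho_\lambda$. A cone metric with angles less than $\pi$ is determined by its holonomy, thanks to pants decompositions (see \cite{DP} and \cite[section 5]{BS}). So this metric is $h'$. \qed

\subsection*{Proof of Theorem \ref{tm:sharp}.}

For (2), the continuous function $s\mapsto\theta_i(s\lambda)$ starts at $\theta_i<\pi$. By Lemma \ref{lm:hole} it takes no value in $(\theta_i,\pi)$. So $\theta_i(\lambda)\leq\theta_i$ for every $\lambda$.

For (1), choose a conformal structure on $\Sigma$ with an anti-conformal involution having $g+1\geq2$ fixed circles, and with all the marked points on one of them. The metric $h\in\cT_\theta$ in this conformal class is invariant. So another fixed circle is a non-separating simple closed geodesic $\gamma$ of $\Sigma_0$. Any two non-separating simple closed curves of $\Sigma_0$ are related by a positive homeomorphism fixing the marked points. By Lemma \ref{lm:cone}(2), it is therefore enough to find a metric in $\cT_{\theta'}$ for which some such curve has elliptic holonomy.

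Say that $\theta'_1=2\pi+\alpha_1+\alpha_2$, with $0<\alpha_1<\pi$ and $\alpha_2>0$. There is a hyperbolic surface of genus $g-1$, with cone angles $\theta'_2,\dots,\theta'_n$, whose boundary is a geodesic bigon with interior angles $\alpha_1$ and $\alpha_2$. Indeed the Gauss--Bonnet formula assigns to it the same positive area as to an element of $\cT_{\theta'}$, and one applies \cite{mcowen,troyanov} to a conformal double.

We can suppose that the two sides have different lengths. If they are equal, move the corner of angle $\alpha_1$ in a slight thickening of the surface. The gradient of the area is non-zero and directed along the bisector, while that of the difference of the lengths is non-zero and orthogonal to it. So we can make the lengths different while keeping the area, hence the sum of the two angles, fixed.

Divide the longer side into three segments $I,I',I''$, where $I$ and $I''$ have the same length and $I'$ is as long as the shorter side. Glue $I$ to $I''$, and $I'$ to the shorter side, reversing the boundary orientation. This adds a handle, and identifies the four vertices to one cone point of angle $\alpha_1+\alpha_2+2\pi=\theta'_1$. A path running alongside $I'$, from $I$ to $I''$, closes up to a non-separating simple curve. Its holonomy is the half-turn about the midpoint of $I'$. \qed

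\section{Some concluding remarks}\label{sec:remarks}

\subsection*{A surface without compact laminations.}

We justify the example of the introduction. Take a hyperbolic sphere with five cone points of angle $\theta\in(\pi,6\pi/5)$, and suppose that $\Sigma_0$ contains a non-empty compact geodesic lamination. For a complementary region $\Omega\subset\Sigma$, let $\iota(\Omega)$ be its Euler characteristic minus half its number of spikes. Then $\iota(\Omega)\leq1$, and $\sum\iota(\Omega)=2$ by the Poincar\'e--Hopf formula.

If $\Omega$ contains $m$ cone points, its area is $m(2\pi-\theta)-2\pi\iota(\Omega)$. So $\iota(\Omega)<m/2$, that is, $\iota(\Omega)\leq(m-1)/2$. Summing shows that there is a single region, with $\iota=2$, a contradiction. On this surface, all the non-trivial earthquakes of Theorem \ref{tm:main} therefore have non-compact support.

\subsection*{What is not covered here.}

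When some $\theta'_i\geq\pi$, the center of $C_i$ need not be on the left of the polygonal line of section \ref{sec:cone}, and we do not claim a description by cutting and pasting as in Theorem \ref{tm:polygons}. The earthquake is then the equivariant map $\dev_\lambda$.

Theorem \ref{tm:sharp} leaves two ranges undecided: target angles larger than $2\pi$ on the sphere, and increasing angles with $\pi\leq\theta_i<\theta'_i\leq2\pi$. In both, Proposition \ref{pr:rigid} still shows that there is at most one right earthquake between two given metrics.

\begin{thebibliography}{99}

\bibitem{BF} T. Barbot and F. Fillastre, \emph{Quasi-Fuchsian co-Minkowski manifolds}, in: In the tradition of Thurston, Springer, 2020.

\bibitem{BB} R. Benedetti and F. Bonsante, \emph{$(2+1)$-Einstein spacetimes of finite type}, in: Handbook of Teichm\"uller theory II, EMS, 2009; arXiv:0704.2152.

\bibitem{BY} H. Boden and K. Yokogawa, \emph{Moduli spaces of parabolic Higgs bundles and parabolic $K(D)$ pairs over smooth curves I}, Internat. J. Math. \textbf{7} (1996).

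\bibitem{BKS} F. Bonsante, K. Krasnov and J.-M. Schlenker, \emph{Multi-black holes and earthquakes on Riemann surfaces with boundaries}, Int. Math. Res. Not. (2011); arXiv:math/0610429.

\bibitem{BS} F. Bonsante and J.-M. Schlenker, \emph{AdS manifolds with particles and earthquakes on singular surfaces}, Geom. Funct. Anal. \textbf{19} (2009); arXiv:math/0609116.

\bibitem{BIW} M. Burger, A. Iozzi and A. Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. \textbf{172} (2010).

\bibitem{CS} Q. Chen and J.-M. Schlenker, \emph{Constant Gauss curvature foliations of AdS spacetimes with particles}, Trans. Amer. Math. Soc. \textbf{373} (2020), 4013--4049.

\bibitem{CS2} Q. Chen and J.-M. Schlenker, \emph{Convex surfaces with prescribed induced metrics in anti-de Sitter spacetimes}, arXiv:2405.01912.

\bibitem{DP} E. Dryden and H. Parlier, \emph{Collars and partitions of hyperbolic cone-surfaces}, Geom. Dedicata \textbf{127} (2007).

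\bibitem{EM} D. B. A. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. 111, 1987.

\bibitem{FS} F. Fillastre and J.-M. Schlenker, \emph{Flippable tilings of constant curvature surfaces}, Illinois J. Math. \textbf{56} (2012); arXiv:1012.1594.

\bibitem{goldman} W. Goldman, \emph{Topological components of spaces of representations}, Invent. Math. \textbf{93} (1988).

\bibitem{KS} R. Kenyon and S. Sheffield, \emph{Dimers, tilings and trees}, J. Combin. Theory Ser. B \textbf{92} (2004).

\bibitem{kerckhoff} S. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983).

\bibitem{mcowen} R. McOwen, \emph{Point singularities and conformal metrics on Riemann surfaces}, Proc. Amer. Math. Soc. \textbf{103} (1988).

\bibitem{mess} G. Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata \textbf{126} (2007).

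\bibitem{mondello-poisson} G. Mondello, \emph{Poisson structures on the Teichm\"uller space of hyperbolic surfaces with conical points}, arXiv:0812.1602.

\bibitem{mondello} G. Mondello, \emph{Topology of representation spaces of surface groups in $PSL_2(\R)$ with assigned boundary monodromy and nonzero Euler number}, Pure Appl. Math. Q. \textbf{12} (2016); arXiv:1607.04634.

\bibitem{prosanov} R. Prosanov, \emph{Polyhedral surfaces in anti-de Sitter $(2+1)$-spacetimes}, arXiv:2510.09313.

\bibitem{tamburelli} A. Tamburelli, \emph{Prescribing metrics on the boundary of anti-de Sitter 3-manifolds}, Int. Math. Res. Not. (2018).

\bibitem{thurston} W. Thurston, \emph{Earthquakes in two-dimensional hyperbolic geometry}, London Math. Soc. Lecture Note Ser. 112, 1986.

\bibitem{troyanov} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. \textbf{324} (1991).

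\bibitem{wojtkowski} M. Wojtkowski, \emph{Invariant families of cones and Lyapunov exponents}, Ergodic Theory Dynam. Systems \textbf{5} (1985).

\end{thebibliography}

\end{document}
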